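\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Admissible cubes and the weights $A_p(\gamma)$]{Admissible cubes and the weights $A_p(\gamma)$ for the Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the weights $w$ for which the Ornstein--Uhlenbeck maximal operator is bounded on $L^p(w\,d\gamma)$, $1<p<\infty$, and show that the same weights govern the Gaussian Riesz transforms together with their adjoints. The maximal theorem is also proved for non-symmetric Ornstein--Uhlenbeck semigroups and for the harmonic oscillator.
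\end{abstract}

\maketitle

\section{Introduction}

For the Lebesgue measure, a single condition controls the weighted theory of the basic operators of harmonic analysis. By the work of Muckenhoupt \cite{Mu}, Hunt, Muckenhoupt and Wheeden \cite{HMW}, and Coifman and Fefferman \cite{CF}, the Hardy--Littlewood maximal operator and the Riesz transforms are bounded on $L^p(w\,dx)$, $1<p<\infty$, exactly when $w$ belongs to the class $A_p(\R^n)$. The same is true of the maximal operator of the heat semigroup.

For the Gaussian measure
$$d\gamma(x)=\pi^{-n/2}e^{-|x|^2}\,dx,$$
the place of the Laplacian is taken by the Ornstein--Uhlenbeck operator $L=-\Delta+2x\cdot\nabla$. The unweighted bounds for $\sup_{t>0}e^{-tL}|f|$ and for $\nabla L^{-1/2}$ are due to Stein \cite{St}, Sj\"ogren \cite{Sj} and Meyer \cite{Me}; for non-symmetric semigroups see \cite{CCS}. The search for the corresponding weights was taken up by Harboure, Torrea and Viviani \cite{HTV}, who determined when the maximal operator maps $L^p(w\,d\gamma)$ into \emph{some} weighted $L^p$-space. For Schr\"odinger operators such as the harmonic oscillator, which is conjugate to $L+n$, Bongioanni, Harboure and Salinas \cite{BHS} found sufficient conditions weaker than $A_p(\R^n)$. Bailey \cite{B1,B2} enlarged their classes, reaching weights of exponential growth, with a gap remaining between necessary and sufficient conditions. Recently Kriegler and Moukambi \cite{KM} have proved weighted estimates for the Ornstein--Uhlenbeck maximal operator itself. To our knowledge, no condition that is both necessary and sufficient has been found for either semigroup.

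Our starting point is the technique of Maas, van Neerven and Portal \cite{MNP}. They cut $\R^n$ into dyadic layers, and each layer into cubes of the size of the admissible balls of Mauceri and Meda \cite{MM}, so that euclidean arguments can be run cube by cube. This grid, which is also used in \cite{B1,KM}, separates the weighted problem into two. Inside each cube the weight must satisfy Muckenhoupt's condition. It remains to decide how its averages over different cubes may be related. The answer involves the Agmon distance \cite{Ag} of the harmonic oscillator,
\begin{equation}\label{eq:d}
d(x,y)=\begin{cases}\frac12|x-y|\,|x+y|,& x\cdot y\ge0,\\[2pt]
\frac12(|x|^2+|y|^2),& x\cdot y<0,\end{cases}
\end{equation}
which roughly counts the cubes needed to travel from $x$ to $y$. Let $\av{w}{B_x}$ be the average of $w$ over the largest admissible ball centred at $x$, and put
\begin{equation}\label{eq:phi}
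\phi_{w,p}(x)=\frac1p\log\av{w}{B_x}+\Big(\frac12-\frac1p\Big)|x|^2.
\end{equation}
We prove that the maximal operator is bounded on $L^p(w\,d\gamma)$ if and only if $w$ satisfies Muckenhoupt's condition on admissible balls and
\begin{equation}\label{eq:lip}
|\phi_{w,p}(x)-\phi_{w,p}(y)|\le\theta\, d(x,y)+C\qquad (x,y\in\R^n)
\end{equation}
for some $\theta<1$ and $C<\infty$. This is a case of Theorem \ref{thm:max}, which allows an arbitrary stable drift. In Theorem \ref{thm:riesz} we show that the same weights are characterised by the boundedness of the Riesz transforms and their adjoints. We do not treat weak type inequalities, or the Riesz transforms without their adjoints.

The main point is that the \emph{strict} inequality $\theta<1$ is necessary. Uniform boundedness of the semigroup does not imply it (Remark \ref{rem:unif}). It arises because, far from the origin, the maximal operator spreads a suitably tilted bump $N$ cubes wide along a tube about $N^2$ cubes long. The same mechanism destroys tangential maximal inequalities (compare \cite{NS}). Here it forces a definite gain along each such tube, and the gains accumulate.

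\section{Admissible cubes and the action}

Let $n\ge1$, and let $F$ be a real $n\times n$ matrix whose eigenvalues have negative real parts. Constants may depend on $n$ and $F$, and later on $p$ and on the weight. Further dependences are indicated by subscripts.

\begin{definition}
Put $m(x)=\min\{1,1/|x|\}$ and $B_x=B(x,m(x))$. For $\alpha>0$, let $\B_\alpha$ be the family of balls $B(x,r)$ with $0<r\le\alpha m(x)$. The balls of $\B_1$ are called \emph{admissible}.
\end{definition}

Since $1/m$ is $1$-Lipschitz and at least $1$,
\begin{equation}\label{eq:m}
m(x)\le(1+|x-y|)\,m(y)\qquad(x,y\in\R^n).
\end{equation}
As in \cite{MNP}, consider the layers $L_0=[-1,1)^n$ and $L_l=[-2^l,2^l)^n\setminus[-2^{l-1},2^{l-1})^n$, $l\ge1$. Fix an integer $\kappa$ with $2^\kappa\ge12n$. Let $\Delta^\gamma$ be the partition of $\R^n$ obtained by dividing each $L_l$ into dyadic cubes of side $2^{-\kappa-l}$. We write $c_Q$ and $\ell(Q)$ for the centre and the side of a cube $Q$.

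\begin{lemma}\label{lem:grid}
If $Q\in\Delta^\gamma$ and $z\in3Q$, then $\ell(Q)\eqsim m(z)$ and $\operatorname{diam}(3Q)<m(z)$. The cubes $3Q$, $Q\in\Delta^\gamma$, have bounded overlap.
\end{lemma}

\begin{proof}
If $Q\subseteq L_l$, then $2^{-l}n^{-1/2}\le m(c_Q)\le2^{1-l}$. Hence $\operatorname{diam}(3Q)\le\frac14m(c_Q)$, and \eqref{eq:m} gives $\frac45m(c_Q)\le m(z)\le\frac54m(c_Q)$. The cubes $Q$ with $z\in3Q$ are thus disjoint subsets of $B_z$ of side comparable to $m(z)$, so their number is bounded.
\end{proof}

Let $(P_t)_{t>0}$ be the semigroup generated by $\Delta+Fx\cdot\nabla$. After a linear change of variables, every non-degenerate Ornstein--Uhlenbeck semigroup with an invariant probability measure has this form. By Kolmogorov's formula, its kernel with respect to the Lebesgue measure is
$$k_t(x,y)=(4\pi)^{-n/2}(\det G_t)^{-1/2}e^{-I_t(x,y)},$$
where
$$G_t=\int_0^te^{uF}e^{uF^*}\,du,\qquad I_t(x,y)=\tfrac14\,G_t^{-1}(y-e^{tF}x)\cdot(y-e^{tF}x).$$
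All eigenvalues of $G_t$ are comparable to $\min\{t,1\}$. For $t\le m(x)^2$ we have $|e^{tF}x-x|\lesssim t|x|\le\sqrt t$, and therefore
\begin{equation}\label{eq:small}
I_t(x,y)\ge c\,\frac{|x-y|^2}{t}-C\qquad(0<t\le m(x)^2).
\end{equation}

\begin{definition}
The \emph{action} from $x$ to $y$ is $S(x,y)=\inf_{t>0}I_t(x,y)$. An \emph{extremal} is a solution $(z,\xi):\R\to\R^n\times\R^n$ of
$$\dot z=Fz+2\xi,\qquad\dot\xi=-F^*\xi.$$
Differentiation shows that $|\xi|^2+Fz\cdot\xi$ is constant along an extremal. If this constant is zero, the extremal is called \emph{critical}.
\end{definition}

The function $S$ is the quasi-potential of Freidlin and Wentzell \cite{FW}. The following facts are classical, and we include their short proofs.

\begin{lemma}\label{lem:extremal}\leavevmode
\begin{enumerate}
\item[\rm(i)] If $(z,\xi)$ is an extremal and $t=\tau-\sigma>0$, then for all $a,b\in\R^n$
$$I_t(z(\sigma)+a,z(\tau)+b)=\int_\sigma^\tau|\xi|^2\,du-\xi(\sigma)\cdot a+\xi(\tau)\cdot b+I_t(a,b).$$
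\item[\rm(ii)] Given $x,y\in\R^n$ and $t>0$, there is an extremal with $z(0)=x$ and $z(t)=y$. If $I_t(x,y)=S(x,y)$, it is critical.
\item[\rm(iii)] Every Lipschitz path $\omega:[0,t]\to\R^n$ from $x$ to $y$ satisfies $I_t(x,y)\le\frac14\int_0^t|\dot\omega-F\omega|^2\,du$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\xi(u)=e^{(\tau-u)F^*}\xi(\tau)$. Hence $z(\tau)-e^{tF}z(\sigma)=2G_t\xi(\tau)$ and $\int_\sigma^\tau|\xi|^2=G_t\xi(\tau)\cdot\xi(\tau)$. Now expand the quadratic form $I_t$.

(ii): Take $z(0)=x$ and $\xi(t)=\frac12G_t^{-1}(y-e^{tF}x)$. Differentiating the definition of $I_t$ gives $\partial_tI_t(x,y)=-|\xi(0)|^2-Fx\cdot\xi(0)$, and this vanishes at a minimum.

(iii): Put $\eta=\frac12(\dot\omega-F\omega)$, so that $y-e^{tF}x=2\int_0^te^{(t-u)F}\eta(u)\,du$. With $\xi$ as in (ii), this gives $\int_0^t\eta\cdot\xi=I_t(x,y)=\int_0^t|\xi|^2$. Apply the Cauchy--Schwarz inequality.
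\end{proof}

The Gaussian case $P_t=e^{-tL}$ corresponds to $F=-2I$. Write
$$s=\tanh t,\qquad\zeta_s=y-x+s(x+y),\qquad W_s(\zeta)=(4\pi s)^{-n/2}e^{-|\zeta|^2/4s}.$$
In this case
\begin{equation}\label{eq:mehler}
k_t(x,y)=(1+s)^nW_s(\zeta_s),\qquad
I_t(x,y)=\frac{|\zeta_s|^2}{4s}=\frac{|x-y|^2}{4s}+\frac{s|x+y|^2}{4}+\frac{|y|^2-|x|^2}{2}.
\end{equation}
Minimising over $0<s<1$, as in \cite{MPS}, we obtain
\begin{equation}\label{eq:Sd}
S(x,y)=d(x,y)+\tfrac12(|y|^2-|x|^2)\qquad(F=-2I).
\end{equation}

\begin{lemma}\label{lem:dist}\leavevmode
\begin{enumerate}
\item[\rm(i)] The functions $S$ and $d$ satisfy the triangle inequality.
\item[\rm(ii)] We have $\frac14|x-y|(|x|+|y|)\le d(x,y)\le\frac12|x-y|(|x|+|y|)$ and $0\le S\lesssim d$. Moreover $d(x,y)\le\int|\omega||\dot\omega|$ for every $C^1$ path $\omega$ from $x$ to $y$.
\item[\rm(iii)] We have $|x-y|\le(1+4d(x,y))m(x)$ and $m(x)\le(2+4d(x,y))m(y)$.
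\item[\rm(iv)] For all $\e>0$ and $Q\in\Delta^\gamma$ we have $\sum_{Q'\in\Delta^\gamma}e^{-\e d(c_Q,c_{Q'})}\le C_\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $S$, concatenate two extremals and use Lemma \ref{lem:extremal}. For $d$, use \eqref{eq:Sd}.

(ii): If $x\cdot y\ge0$, then $\frac12(|x|+|y|)\le|x+y|\le|x|+|y|$. Otherwise
$$|x|^2+|y|^2\le|x-y|(|x|+|y|)\le2(|x|^2+|y|^2).$$
This gives the bounds for $d$. For $S$, apply Lemma \ref{lem:extremal}(iii) to the segment from $x$ to $y$, traversed at speed $|x|+|y|$. The last assertion follows from (i) and the upper bound for $d$, by taking fine partitions.

(iii): By (ii), both $|x-y||x|$ and $|x-y|^2$ are at most $4d(x,y)$. This gives the first estimate, and the second follows from \eqref{eq:m}.

(iv): By (iii), the cubes $Q'$ with $d(c_Q,c_{Q'})\le R$ lie in a ball of radius $C(1+R)m(c_Q)$ and have sides at least $c\,m(c_Q)/(1+R)$. There are therefore at most $C(1+R)^{2n}$ of them.
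\end{proof}

\section{Gaussian weights}

Let $1<p<\infty$ and $p'=p/(p-1)$. A \emph{weight} is a locally integrable function that is positive almost everywhere. We write $v(E)=\int_Ev\,dx$, $\av{v}{E}=v(E)/|E|$ and $L^p(v)=L^p(v\,dx)$.

\begin{definition}
A weight $v$ belongs to $A_p^{\loc}$ if
$$\sup_{B\in\B_1}\av{v}{B}\,\av{v^{1-p'}}{B}^{\,p-1}<\infty.$$
It belongs to $A_p^F$ if, in addition, there are $\e,C>0$ such that
\begin{equation}\label{eq:ApF}
v(B_x)\le Ce^{pS(x,y)-\e d(x,y)}\,v(B_y)\qquad(x,y\in\R^n).
\end{equation}
A weight $w$ belongs to $A_p(\gamma)$ if $w\in A_p^{\loc}$ and \eqref{eq:lip} holds for some $\theta\in(0,1)$ and $C<\infty$.
\end{definition}

\begin{lemma}\label{lem:translate}
We have $w\in A_p(\gamma)$ if and only if $we^{-|x|^2}\in A_p^{-2I}$. In that case $w^{1-p'}\in A_{p'}(\gamma)$.
\end{lemma}

\begin{proof}
The function $|x|^2$ has bounded oscillation on admissible balls. Hence $w$ and $v=we^{-|x|^2}$ belong to $A_p^{\loc}$ simultaneously, and
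$$\tfrac1p\log v(B_x)=\phi_{w,p}(x)-\tfrac12|x|^2+\tfrac np\log m(x)+O(1).$$
By Lemma \ref{lem:dist}(iii), $|\log m(x)-\log m(y)|\le\delta d(x,y)+C_\delta$ for every $\delta>0$. The equivalence now follows from \eqref{eq:Sd} and the symmetry of $d$. For $w\in A_p^{\loc}$ we have $\av{w}{B_x}^{1/p}\av{w^{1-p'}}{B_x}^{1/p'}\eqsim1$, so that $\phi_{w^{1-p'},p'}=-\phi_{w,p}+O(1)$. This proves the last assertion.
\end{proof}

\begin{theorem}[Weighted maximal inequality]\label{thm:max}
For a weight $v$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $v\in A_p^F$;
\item[\rm(ii)] the operator $f\mapsto\sup_{t>0}P_t|f|$ is bounded on $L^p(v)$;
\item[\rm(iii)] the operator $f\mapsto\sup_{0<t<1}P_t|f|$ is bounded on $L^p(v)$.
\end{enumerate}
In particular, $f\mapsto\sup_{t>0}e^{-tL}|f|$ is bounded on $L^p(w\,d\gamma)$ if and only if $w\in A_p(\gamma)$.
\end{theorem}

The proof rests on five lemmas. The first two control what happens near each cube of $\Delta^\gamma$ and between different cubes. Let $M$ be the Hardy--Littlewood maximal operator and $R^0=\nabla(-\Delta)^{-1/2}$. We use the classical theorems \cite{Mu,CF} that $M$ and $R^0$ are bounded on $L^p(u)$ for $u\in A_p(\R^n)$, with norms controlled by $n$, $p$ and the $A_p$ constant of $u$.

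\begin{lemma}\label{lem:local}
If $v\in A_p^{\loc}$ and $U$ is $M$ or $R^0$, then
$$\sum_{Q\in\Delta^\gamma}\int_Q|U(f\one_{3Q})|^p\,v\,dx\lesssim\int_{\R^n}|f|^p\,v\,dx.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:grid}, each subcube of $3Q$ lies in an admissible ball of comparable measure. So $v$ satisfies the $A_p$ condition on these subcubes, uniformly in $Q$.

Extend $v|_{3Q}$ to $\R^n$ by repeated reflection in the faces of $3Q$, as in \cite{Ry}. A cube of side at most $3\ell(Q)$ folds, at most $2^n$ to one, into a cube of the same size inside $3Q$. Over a larger cube, the averages of the extension and of its power $1-p'$ are at most $3^n$ times their averages over $3Q$. The extension therefore lies in $A_p(\R^n)$, uniformly in $Q$, and the term indexed by $Q$ is at most $C\int_{3Q}|f|^pv$. Sum over $Q$, using the bounded overlap.
\end{proof}

\begin{lemma}\label{lem:global}
If $v\in A_p^F$, then for all sufficiently small $\delta>0$ the operator
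$$K_\delta f(x)=m(x)^{-n}\int_{\R^n}e^{-(1-\delta)S(x,y)}|f(y)|\,dy$$
is bounded on $L^p(v)$.
\end{lemma}

\begin{proof}
Let $Q,Q'\in\Delta^\gamma$, and abbreviate $S=S(c_Q,c_{Q'})$ and $d=d(c_Q,c_{Q'})$. By Lemma \ref{lem:dist}(i) and (ii), $S(x,y)=S+O(1)$ for $x\in Q$ and $y\in Q'$. H\"older's inequality gives
$$\|\one_QK_\delta f\|_{L^p(v)}\lesssim\sum_{Q'}a_{QQ'}\|\one_{Q'}f\|_{L^p(v)},$$
where
$$a_{QQ'}=m(c_Q)^{-n}e^{-(1-\delta)S}\,v(Q)^{1/p}\Big(\int_{Q'}v^{1-p'}\Big)^{1/p'}.$$
We have $Q\subseteq B_{c_Q}$ and $Q'\subseteq B_{c_{Q'}}$. Using first the $A_p$ condition on $B_{c_{Q'}}$, and then \eqref{eq:ApF} and Lemma \ref{lem:dist}(iii), we get
$$a_{QQ'}\lesssim\Big(\frac{m(c_{Q'})}{m(c_Q)}\Big)^ne^{-(1-\delta)S}\Big(\frac{v(B_{c_Q})}{v(B_{c_{Q'}})}\Big)^{1/p}\lesssim(1+d)^ne^{\delta S-\e d/p}.$$
Since $S\lesssim d$, for small $\delta$ this is at most $Ce^{-\e d/2p}$. By Lemma \ref{lem:dist}(iv), the matrix $(a_{QQ'})$ then has bounded row and column sums, and so it is bounded on $\ell^p$.
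\end{proof}

We turn to necessity, in a form that will also apply to the Riesz transforms. In the next three lemmas, $v$ is a weight and $T$ assigns a non-negative measurable function to each bounded function $f$ of compact support. We assume that $\|Tf\|_{L^p(v)}\lesssim\|f\|_{L^p(v)}$. We also assume that, whenever $f\ge0$ vanishes outside a ball $B(z,r)$ and $J=[t_1,t_2]\subseteq(0,1)$,
\begin{equation}\label{eq:lower}
Tf(x)\gtrsim\min\Big\{1,\frac{|x-z|\,|J|}{t_2^{3/2}}\Big\}\inf_{t\in J}P_tf(x)\qquad\text{for almost all }x\notin B(z,2r).
\end{equation}
Constants may now depend on $T$. We put $\Phi(x)=\log v(B_x)$.

\begin{lemma}\label{lem:necloc}
For each $\alpha\ge1$, the weight $v$ satisfies the $A_p$ condition uniformly on $\B_\alpha$. Moreover, if $|x-y|\le\alpha m(x)$, then
\begin{equation}\label{eq:slow}
|\Phi(x)-\Phi(y)|+\big|\log v\big(B(x,\alpha m(x))\big)-\Phi(x)\big|\le C_\alpha.
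\end{equation}
In particular, $\Phi$ is locally bounded.
\end{lemma}

\begin{proof}
Let $B=B(z,r)\in\B_\alpha$, and let $B'$ be a translate of $B$ by a vector of length $3r$. Put $J=[r^2/4\alpha^2,r^2/2\alpha^2]$. For $t\in J$ we have $t\le\frac12$ and $t|z|\le r$. Hence $|y-e^{tF}x|\lesssim r$ and $k_t(x,y)\gtrsim_\alpha r^{-n}$ for all $x,y\in B\cup B'$.

By \eqref{eq:lower}, we have $T\one_{B'}\gtrsim_\alpha1$ on $B$, so that $v(B)\lesssim_\alpha v(B')$. Likewise $T(f\one_B)\gtrsim_\alpha\av{f}{B}$ on $B'$ for every bounded $f\ge0$. Together these give
$$v(B)\,\av{f}{B}^p\lesssim_\alpha\int_Bf^pv\,dx.$$
The functions $f=\min\{v^{1-p'},j\}$ satisfy $f^pv\le f$, and letting $j\to\infty$ we obtain the $A_p$ condition. The choice $f=\one_E$ gives $v(B)\lesssim_\alpha(|B|/|E|)^pv(E)$ for $E\subseteq B$. By \eqref{eq:m}, the three balls occurring in \eqref{eq:slow} lie in $B(x,(2\alpha+1)m(x))$ and have measure comparable to it. This proves \eqref{eq:slow}.
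\end{proof}

The next lemma produces the gain.

\begin{lemma}\label{lem:gain}
There are $\e,C>0$ such that, for every critical extremal $(z,\xi)$ and all $\sigma_0\le\tau_0$,
\begin{equation}\label{eq:gain}
\Phi(z(\sigma_0))-\Phi(z(\tau_0))\le p\int_{\sigma_0}^{\tau_0}|\xi|^2\,du-\e\, d(z(\sigma_0),z(\tau_0))+C.
\end{equation}
\end{lemma}

\begin{proof}
On a critical extremal, $|\xi|\le|Fz|$ and $|\dot z|=|Fz|\eqsim|z|$, and hence $|\ddot z|\lesssim|z|$. So there is an $h_0\in(0,1)$, depending only on $F$, such that for all $\tau$ and all $u,u'\in[\tau-h_0,\tau]$
\begin{equation}\label{eq:straight}
\tfrac12|z(\tau)|\le|z(u)|\le2|z(\tau)|,\qquad|z(u)-z(u')|\eqsim|u-u'|\,|z(\tau)|.
\end{equation}
Let $N\ge4$ be a large number, to be chosen below, and let $\rho=Nh_0^{-1/2}$. Define
$$A(\tau)=\int_0^\tau|\xi|^2\,du,\qquad g_\tau(x)=\exp\big(A(\tau)+\xi(\tau)\cdot(x-z(\tau))\big),$$
$$D_\tau=B\big(z(\tau),Nm(z(\tau))\big),\qquad f_\tau=g_\tau\one_{D_\tau},\qquad E(\tau)=\|f_\tau\|_{L^p(v)}^p.$$
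Since the extremal is critical,
\begin{equation}\label{eq:dg}
\partial_\tau\log g_\tau(x)=-F^*\xi(\tau)\cdot(x-z(\tau)).
\end{equation}

\emph{Step 1.} Fix $\tau$ with $|z(\tau)|\ge\rho$. Write $m=1/|z(\tau)|$ and $h=N^2m^2$, so that $h\le h_0$ and $D_\tau$ has radius $\sqrt h$. We claim that, if $N$ is large enough, then
\begin{equation}\label{eq:tube}
Tf_\tau\gtrsim f_{\tau-t_0}\quad\text{almost everywhere, for each }t_0\in[h/2,h].
\end{equation}
The constants in this step do not depend on $N$.

By Lemma \ref{lem:extremal}(i), for all $x$ and all $t>0$,
$$P_tf_\tau(x)=g_{\tau-t}(x)\int_{|b|<\sqrt h}k_t\big(x-z(\tau-t),b\big)\,db.$$
Let $x\in D_{\tau-t_0}$ and $t\in J:=[t_0-Nm^2,t_0]\subseteq[h/4,h]$. By \eqref{eq:straight} we have $|x-z(\tau-t)|\lesssim Nm=\sqrt h$. The integrand above is therefore at least $ch^{-n/2}$, and the integral is bounded from below. By \eqref{eq:dg},
$$|\log g_{\tau-t}(x)-\log g_{\tau-t_0}(x)|\lesssim Nm^2\cdot m^{-1}\cdot Nm=h\le1.$$
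Thus $\inf_{t\in J}P_tf_\tau(x)\gtrsim f_{\tau-t_0}(x)$.

Again by \eqref{eq:straight}, $|x-z(\tau)|\ge cN^2m-2Nm$. For large $N$ this exceeds both $\frac12cN^2m$ and $2Nm$. We may therefore apply \eqref{eq:lower}, and
$$\frac{|x-z(\tau)|\,|J|}{t_0^{3/2}}\gtrsim\frac{N^2m\cdot Nm^2}{(Nm)^3}=1.$$
This proves \eqref{eq:tube}.

The balls $D_{\tau-t}$, $t\in[h/2,h]$, have radii at most $2Nm$. By \eqref{eq:straight}, two of them are disjoint once their parameters differ by at least $C_1Nm^2$, where $C_1$ is independent of $N$. So we can find at least $N/2C_1$ times $t_j\in[h/2,h]$ for which these balls are pairwise disjoint. By \eqref{eq:tube},
$$\sum_jE(\tau-t_j)\lesssim\|Tf_\tau\|^p_{L^p(v)}\lesssim E(\tau).$$
We now fix $N$, independently of the extremal and of $\tau$, so large that this forces
\begin{equation}\label{eq:step}
E(\tau-t)\le e^{-1}E(\tau)\quad\text{for some }t\in[h/2,h].
\end{equation}
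From here on, constants may depend on $N$.

\emph{Step 2.} Suppose that $|z|\ge\rho$ on $[\sigma_0,\tau_0]$. On $D_\tau$ we have $|\xi(\tau)\cdot(x-z(\tau))|\lesssim1$, so \eqref{eq:slow} gives
\begin{equation}\label{eq:E}
\log E(\tau)=pA(\tau)+\Phi(z(\tau))+O(1).
\end{equation}
Starting from $\tau_0$, we construct $\tau_0>\tau_1>\cdots$ as follows. As long as $\tau_j-N^2|z(\tau_j)|^{-2}\ge\sigma_0$, let $\tau_{j+1}=\tau_j-t$, with $t$ given by \eqref{eq:step} for $\tau=\tau_j$. The step lengths are bounded from below because $z$ is bounded on $[\sigma_0,\tau_0]$. So the construction stops at some $\tau_K\ge\sigma_0$, and
$$\log E(\tau_K)\le\log E(\tau_0)-K.$$
By \eqref{eq:straight}, the integral of $|z|^2$ over each of the intervals $[\tau_{j+1},\tau_j]$ and $[\sigma_0,\tau_K]$ is at most $4N^2$. By Lemma \ref{lem:dist}(ii),
$$d(z(\sigma_0),z(\tau_0))\le\|F\|\int_{\sigma_0}^{\tau_0}|z|^2\,du\le4N^2\|F\|\,(K+1).$$
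On the remaining interval we have $A(\tau_K)-A(\sigma_0)\lesssim1$ and $|z(\sigma_0)-z(\tau_K)|\lesssim m(z(\tau_K))$. Hence $\log E(\sigma_0)=\log E(\tau_K)+O(1)$, by \eqref{eq:slow} and \eqref{eq:E}. Combining these estimates with \eqref{eq:E}, we obtain \eqref{eq:gain} with $\e=(4N^2\|F\|)^{-1}$.

\emph{Step 3.} In the remaining case, let $\sigma'$ and $\tau'$ be the first and the last time in $[\sigma_0,\tau_0]$ at which $|z|\le\rho$. Each of the intervals $[\sigma_0,\sigma']$ and $[\tau',\tau_0]$ is either a point or covered by Step 2. The quantities $\Phi(z(\sigma'))-\Phi(z(\tau'))$ and $d(z(\sigma'),z(\tau'))$ are bounded. Adding the two inequalities and using the triangle inequality for $d$, we obtain \eqref{eq:gain}.
\end{proof}

\begin{lemma}\label{lem:nec}
The weight $v$ belongs to $A_p^F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:necloc}, it remains to prove \eqref{eq:ApF} for $x\ne y$. The continuous function $t\mapsto I_t(x,y)$ tends to $\infty$ as $t\downarrow0$, and to $I_\infty:=\frac14G_\infty^{-1}y\cdot y$ as $t\to\infty$. If it attains its infimum, then Lemma \ref{lem:extremal} provides a critical extremal from $x$ to $y$ with $\int|\xi|^2=S(x,y)$, and \eqref{eq:gain} gives \eqref{eq:ApF}.

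Otherwise $S(x,y)=I_\infty$, and we use two extremals. The first is $(e^{uF}x,0)$. It is critical and leads from $x$ to a point $x'$ with $|x'|\le1$. The second is
$$\xi(u)=\tfrac12e^{-uF^*}G_\infty^{-1}y,\qquad z(u)=2G_\infty\xi(u).$$
This is an extremal because $FG_\infty+G_\infty F^*=-I$, and it is critical because it tends to $0$ as $u\to-\infty$. It leads from a point $y'$ with $|y'|\le1$ to $z(0)=y$, and $\int_{-\infty}^0|\xi|^2=I_\infty$. Applying \eqref{eq:gain} to both, we get
$$\Phi(x)-\Phi(y)\le pI_\infty-\e\big(d(x,x')+d(y',y)\big)+C\le pS(x,y)-\e d(x,y)+C'.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Assume (i). Let $x\in Q\in\Delta^\gamma$, write $m=m(x)$, and let $0<\delta<1$. By \eqref{eq:small},
$$k_t(x,y)\lesssim t^{-n/2}e^{-c|x-y|^2/t}\quad(t\le m^2),\qquad k_t(x,y)\lesssim m^{-n}\quad(t\ge m^2).$$
Since $3Q\subseteq B_x$, it follows that $P_t|f\one_{3Q}|(x)\lesssim M(f\one_{3Q})(x)$ for all $t>0$. If $y\notin3Q$, then $|x-y|\gtrsim m$, and by \eqref{eq:small} again
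$$k_t(x,y)\lesssim\min\{t,1\}^{-n/2}e^{-\delta I_t(x,y)}e^{-(1-\delta)S(x,y)}\lesssim_\delta m^{-n}e^{-(1-\delta)S(x,y)}.$$
Therefore $\sup_{t>0}P_t|f|\lesssim_\delta M(f\one_{3Q})+K_\delta f$ on $Q$, and (ii) follows from Lemmas \ref{lem:local} and \ref{lem:global}.

Clearly (ii) implies (iii). The operator in (iii) satisfies \eqref{eq:lower}, so (iii) implies (i) by Lemma \ref{lem:nec}. The final assertion follows from Lemma \ref{lem:translate}.
\end{proof}

The explicit form of the condition yields examples, and the analogue of the openness of the classical $A_p$ condition.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $w_0\in A_p(\R^n)$, and let $\Lambda$ be a real symmetric matrix. Then $w_0(x)e^{\Lambda x\cdot x}$ belongs to $A_p(\gamma)$ if and only if all eigenvalues of $\Lambda$ lie in $(1-p,1)$.
\item[\rm(ii)] If $w\in A_p(\gamma)$, there is a $q_0\in(1,p)$ such that $w\in A_q(\gamma)$ for all $q>q_0$.
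\end{enumerate}
\end{corollary}

\begin{proof}
(i): The weight $w=w_0e^{\Lambda x\cdot x}$ lies in $A_p^{\loc}$, and
$$\phi_{w,p}(x)=\tfrac12\Lambda'x\cdot x+\tfrac1p\log\av{w_0}{B_x}+O(1),\qquad\Lambda'=\tfrac2p\Lambda+\big(1-\tfrac2p\big)I.$$
Since $w_0$ is doubling, Lemma \ref{lem:dist}(iii) shows that the second term varies by $O(\log(2+d(x,y)))$ between $x$ and $y$. The first term varies by
$$\tfrac12|\Lambda'(x-y)\cdot(x+y)|\le\|\Lambda'\|\,d(x,y),$$
with equality when $y=0$ and $x$ is a suitable eigenvector. So \eqref{eq:lip} holds for some $\theta<1$ exactly when $\|\Lambda'\|<1$.

(ii): We have $\phi_{w,q}=\frac pq\phi_{w,p}+(1-\frac pq)\frac12|x|^2$ and $\frac12\big||x|^2-|y|^2\big|\le d(x,y)$. Thus $\phi_{w,q}$ satisfies \eqref{eq:lip} with constant $\frac pq\theta+|1-\frac pq|$, which is less than $1$ for $q>\frac12p(1+\theta)$.

For the local condition, Theorem \ref{thm:max} and Lemma \ref{lem:necloc} show that $w$ satisfies the $A_p$ condition on every $\B_\alpha$. It therefore does so, uniformly, on all subcubes of the cube circumscribed about an admissible ball. Reflect as in Lemma \ref{lem:local}. By the openness of the classical condition \cite{Mu,CF}, the extensions lie uniformly in $A_q(\R^n)$ for some $q<p$, and hence for all larger $q$.
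\end{proof}

\begin{remark}\label{rem:unif}
Let $\varrho(x)=(1+|x|)^{-n-1}$ and $w=\varrho e^{|x|^2}$. By part (i) of the corollary and Theorem \ref{thm:max}, the maximal operator is unbounded on $L^p(w\,d\gamma)$ for every $p\in(1,\infty)$. The operators $e^{-tL}$ are nevertheless uniformly bounded there. Indeed, Jensen's inequality gives $\int|e^{-tL}f|^p\varrho\le\int|f|^p\varrho_t$, where $\varrho_t$ is the convolution of $e^{2nt}\varrho(e^{2t}\cdot)$ with the centred Gaussian density of covariance $\frac12(1-e^{-4t})I$. Both factors have bounded mass and are $O(|x|^{-n-1})$, and for each $t$ one of them is $O(1)$. Hence $\varrho_t\lesssim\varrho$.
\end{remark}

\section{Gaussian Riesz transforms}

In this section $F=-2I$. We fix $\lambda\ge0$ and allow constants to depend on it.

\begin{definition}
The \emph{Gaussian Riesz transform} is $R=(R_1,\dots,R_n)$, where $R_j=\partial_j(L+\lambda)^{-1/2}$. For $\lambda=0$ it is defined to be zero on the constants. We write $R^*=(R_1^*,\dots,R_n^*)$ for the adjoints in $L^2(\gamma)$.
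\end{definition}

Since $\|\nabla f\|_{L^2(\gamma)}=\|L^{1/2}f\|_{L^2(\gamma)}$, the spectral theorem shows that $R$ is bounded on $L^2(\gamma)$ and that
\begin{equation}\label{eq:R}
Rf=\int_0^\infty e^{-\lambda t}\,\nabla P_tf\,\frac{dt}{\sqrt{\pi t}},
\end{equation}
as an improper integral in $L^2(\gamma)$. The operator $R^0$ has the same representation in $L^2(\R^n)$, with $\lambda=0$ and the heat semigroup in place of $P_t$. Boundedness on a weighted space will refer to the norm inequality for bounded functions of compact support.

\begin{theorem}[Weighted Riesz inequality]\label{thm:riesz}
Let $w$ be a weight. The operators $R$ and $R^*$ are both bounded on $L^p(w\,d\gamma)$ if and only if $w\in A_p(\gamma)$.
\end{theorem}

\begin{proof}
By \eqref{eq:mehler},
\begin{equation}\label{eq:grad}
\nabla_xk_t(x,y)=\frac{1-s}{2s}\,\zeta_s\,k_t(x,y)=-(1-s)(1+s)^n(\nabla W_s)(\zeta_s).
\end{equation}
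Substituting $s=\tanh t$ in \eqref{eq:R}, we see that the kernels of $R$ and $R^0$ with respect to $dy$ are
$$r(x,y)=-\int_0^1\beta(s)(\nabla W_s)(\zeta_s)\,\frac{ds}{\sqrt{\pi s}},\qquad
r^0(x,y)=-\int_0^\infty(\nabla W_s)(y-x)\,\frac{ds}{\sqrt{\pi s}}.$$
Here $\beta(s)=(1+s)^{n-1}e^{-\lambda t}(s/t)^{1/2}$ is bounded, and $|\beta(s)-1|\lesssim s$. We shall use that $|\nabla^jW_s(\zeta)|\lesssim s^{-(n+j)/2}e^{-|\zeta|^2/8s}$ for $j=1,2$.

Suppose that $w\in A_p(\gamma)$. Let $x\in Q\in\Delta^\gamma$ and $m=m(x)$. For $y\in3Q$ and $s<m^2$ we have $|\zeta_s-(y-x)|=s|x+y|\le3s/m\le3\sqrt s$. The mean value theorem gives
$$|\beta(s)(\nabla W_s)(\zeta_s)-(\nabla W_s)(y-x)|\lesssim m^{-1}s^{-n/2}e^{-|x-y|^2/16s}.$$
For $s\ge m^2$, both gradients are $O(s^{-(n+1)/2})$. Truncate the two integrals at the same small value of $s$ and pass to the limit. We obtain, for almost all $x\in Q$,
\begin{align*}
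|(R-R^0)(f\one_{3Q})(x)|&\lesssim M(f\one_{3Q})(x)\,\frac1m\int_0^{m^2}\frac{ds}{\sqrt s}+m^{-n}\int_{3Q}|f|\,dy\\
&\lesssim M(f\one_{3Q})(x).
\end{align*}

Next let $y\notin3Q$, so that $|x-y|\gtrsim m$, and let $0<\delta<1$. Since $I_t=|\zeta_s|^2/4s\ge S$,
$$|(\nabla W_s)(\zeta_s)|\lesssim s^{-(n+1)/2}I_t^{1/2}e^{-I_t}\lesssim_\delta s^{-(n+1)/2}e^{-\delta I_t/2}e^{-(1-\delta)S}.$$
From $\zeta_s=(1+s)(y-x)+2sx$ we get $I_t\ge|x-y|^2/8s-1$ for $s\le m^2$. Integrating separately over $s<m^2$ and $s\ge m^2$, we find that
$$|r(x,y)|\lesssim_\delta\big(|x-y|^{-n}+m^{-n}\big)e^{-(1-\delta)S(x,y)}\lesssim m^{-n}e^{-(1-\delta)S(x,y)}.$$
Altogether,
$$|Rf|\lesssim_\delta|R^0(f\one_{3Q})|+M(f\one_{3Q})+K_\delta f\qquad\text{almost everywhere on }Q.$$
By Lemmas \ref{lem:translate}, \ref{lem:local} and \ref{lem:global}, $R$ is bounded on $L^p(w\,d\gamma)$. As $w^{1-p'}\in A_{p'}(\gamma)$, it is also bounded on $L^{p'}(w^{1-p'}d\gamma)$. By duality, $R^*$ is bounded on $L^p(w\,d\gamma)$.

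For the converse we verify \eqref{eq:lower} for $Tf=|Rf-R^*f|$. Off the diagonal, the kernel of $R^*$ is $e^{|x|^2-|y|^2}r(y,x)$, and $e^{|x|^2-|y|^2}k_t(y,x)=k_t(x,y)$. Interchanging $x$ and $y$ in $\zeta_s$ changes only the sign of the term $y-x$. By \eqref{eq:R} and \eqref{eq:grad}, the kernel of $R-R^*$ is therefore
$$(y-x)\int_0^\infty\frac{1-s}{s}\,e^{-\lambda t}\,k_t(x,y)\,\frac{dt}{\sqrt{\pi t}}.$$
Let $f\ge0$ vanish outside $B(z,r)$, and let $|x-z|\ge2r$. The unit vector $\nu=(z-x)/|z-x|$ satisfies $\nu\cdot(y-x)\ge\frac12|x-z|$ for all $y\in B(z,r)$. Also $(1-s)s^{-1}e^{-\lambda t}\gtrsim t^{-1}$ for $0<t<1$. Hence, for $J\subseteq(0,1)$ and almost all such $x$,
$$Tf(x)\ge\nu\cdot(R-R^*)f(x)\gtrsim|x-z|\int_JP_tf(x)\,\frac{dt}{t^{3/2}},$$
which implies \eqref{eq:lower}. If $R$ and $R^*$ are bounded on $L^p(w\,d\gamma)$, Lemma \ref{lem:nec} now gives $we^{-|x|^2}\in A_p^{-2I}$, that is, $w\in A_p(\gamma)$.
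\end{proof}

The two theorems also solve the weighted problem for the harmonic oscillator $H=-\Delta+|x|^2$.

\begin{corollary}
For a weight $u$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $u\in A_p^{\loc}$, and there are $\theta<1$ and $C<\infty$ such that
$$\av{u}{B_x}\le Ce^{p\theta d(x,y)}\av{u}{B_y}\qquad(x,y\in\R^n);$$
\item[\rm(ii)] the operator $f\mapsto\sup_{t>0}e^{-tH}|f|$ is bounded on $L^p(u)$;
\item[\rm(iii)] the operators $(\partial_j+x_j)H^{-1/2}$, $1\le j\le n$, and their adjoints are bounded on $L^p(u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $w=ue^{(1-p/2)|x|^2}$. Then $\phi_{w,p}(x)=\frac1p\log\av{u}{B_x}+O(1)$, so (i) says that $w\in A_p(\gamma)$. Up to constant factors, multiplication by $e^{-|x|^2/2}$ maps $L^p(w\,d\gamma)$ isometrically onto $L^p(u)$, and $L^2(\gamma)$ isometrically onto $L^2(\R^n)$. It transforms $L+n$ into $H$ and $\partial_j$ into $\partial_j+x_j$. The equivalence of (i) and (iii) is thus Theorem \ref{thm:riesz} with $\lambda=n$. The equivalence of (i) and (ii) follows from Theorem \ref{thm:max}, because
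$$e^{-n}\sup_{0<t<1}e^{-tL}|f|\le\sup_{t>0}e^{-t(L+n)}|f|\le\sup_{t>0}e^{-tL}|f|.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{B1} J. Bailey, A Hardy--Littlewood maximal operator adapted to the harmonic oscillator, \emph{Rev. Un. Mat. Argentina} \textbf{59} (2018), 339--373.

\bibitem{B2} J. Bailey, Weights of exponential growth and decay for Schr\"odinger-type operators, \emph{J. Funct. Anal.} \textbf{281} (2021), 108996.

\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas, Classes of weights related to Schr\"odinger operators, \emph{J. Math. Anal. Appl.} \textbf{373} (2011), 563--579.

\bibitem{CCS} V. Casarino, P. Ciatti and P. Sj\"ogren, On the maximal operator of a general Ornstein--Uhlenbeck semigroup, \emph{Math. Z.} \textbf{301} (2022); arXiv:1901.04823.

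\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} \textbf{51} (1974), 241--250.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random perturbations of dynamical systems}, Springer, 1984.

\bibitem{HTV} E. Harboure, J. L. Torrea and B. Viviani, On the search for weighted inequalities for operators related to the Ornstein--Uhlenbeck semigroup, \emph{Math. Ann.} \textbf{318} (2000), 341--353.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} \textbf{176} (1973), 227--251.

\bibitem{KM} C. Kriegler and J. Moukambi, Ornstein--Uhlenbeck semigroup maximal operator on weighted $L^p$ space, arXiv:2609.28571.

\bibitem{MNP} J. Maas, J. van Neerven and P. Portal, Whitney coverings and the tent spaces $T^{1,q}(\gamma)$ for the Gaussian measure, \emph{Ark. Mat.} \textbf{50} (2012), 379--395.

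\bibitem{MM} G. Mauceri and S. Meda, $BMO$ and $H^1$ for the Ornstein--Uhlenbeck operator, \emph{J. Funct. Anal.} \textbf{252} (2007), 278--313.

\bibitem{MPS} T. Men\'arguez, S. P\'erez and F. Soria, The Mehler maximal function: a geometric proof of the weak type 1, \emph{J. London Math. Soc.} \textbf{61} (2000), 846--856.

\bibitem{Me} P.-A. Meyer, Transformations de Riesz pour les lois gaussiennes, in \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, Springer, 1984, 179--193.

\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, \emph{Trans. Amer. Math. Soc.} \textbf{165} (1972), 207--226.

\bibitem{NS} A. Nagel and E. M. Stein, On certain maximal functions and approach regions, \emph{Adv. Math.} \textbf{54} (1984), 83--106.

\bibitem{Ry} V. S. Rychkov, Littlewood--Paley theory and function spaces with $A_p^{\mathrm{loc}}$ weights, \emph{Math. Nachr.} \textbf{224} (2001), 145--180.

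\bibitem{Sj} P. Sj\"ogren, On the maximal function for the Mehler kernel, in \emph{Harmonic analysis (Cortona, 1982)}, Lecture Notes in Math. 992, Springer, 1983, 73--82.

\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
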